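\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\sH}{\mathscr{H}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}

\title{A Short Proof of the Variable-Rate Theorem for Source Coding with Byzantine Sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The variable-rate problem of Kosut and Tong is revisited, in which a decoder polls correlated sensors, some of them traitors, and must recover the observations of the honest ones. A short proof of their characterization of the achievable sum rates is given, for arbitrary sources, groups of traitors, and traitor side information. Achievability uses an explicit hash in place of random codebooks, and one new step: in each round, the block of largest empirical entropy is sent again uncoded. This audit reduces the hardest part of the original proof, imperfect traitor information, to a variance bound. Traitors that also eavesdrop are covered whenever the code is required to tolerate perfectly informed traitors. Without that condition, an example shows that the original argument for eavesdroppers fails: no code of the kind it uses attains the claimed rate. Whether another code does is left open.
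\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{e} study lossless compression of $m$ correlated sources, each observed by its own sensor. An unknown group of the sensors are \emph{traitors}, who collude and may send anything. The others are \emph{honest}. A decoder polls the sensors adaptively and outputs an estimate of every source. The estimates for the honest sensors must be correct.

With no traitors, the least sum rate is the joint entropy \cite{SW}. Kosut and Tong \cite[Theorem 1]{KT} found the least sum rate with traitors. The traitors can use their side information to fabricate observations, and the resulting joint distribution may be consistent with several different honest sets. The decoder must then recover the reports of every sensor in any of these sets. The optimal rate is the largest entropy that can be forced on it in this way. Our purpose is to give a simpler proof of this result.

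\subsection{Related Work}

The only proof of the general theorem that we know is the one in \cite{KT}, which extends \cite{KTconf}. We keep its outline. The converse lets the traitors simulate a channel. The code works in rounds, decodes one sensor at a time from small packets, and maintains a shrinking list of candidate honest sets. The idea of varying the polling order against eavesdroppers is also from \cite{KT}.

Sending hash bits until decoding succeeds is a standard method of universal Slepian-Wolf coding \cite{Draper,YH,TW}, and our hash is a universal family in the sense of \cite{CW}. Lemma~\ref{lem:type} is a form of conditional typicality. A similar statement is used in \cite{ASNP}, where Byzantine users send all their data uncoded. Our audit is in the spirit of cut-and-choose checks in cryptography and of the transmit-then-verify scheme of \cite{KTfusion}. Here, however, a sensor is checked against its own earlier messages, and the block to be checked is chosen deterministically.

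\subsection{Auditing}

Most of the work in \cite{KT} goes into two difficulties. First, the traitors control part of the side information used to decode an honest sensor. This is handled there by random subcodebooks, a Chernoff bound, and expurgation. We instead have the sensor announce a random multiplier in a finite field after the side information is fixed. A union bound then suffices.

Second, the estimate for a traitor is selected from a bin with the help of honest data. It might therefore be more strongly correlated with those data than anything the traitors could produce. To exclude this, \cite[Sec.~V-F]{KT} shows that a forged bin can be replaced by a single forged sequence. That takes a decomposition into level sets, a second expurgation with doubly exponential bounds, and a divergence lemma proved by types on supersymbols.

We avoid this analysis by \emph{asking} the sensors for the sequence. A sensor whose answer differs from the decoder's estimate has exposed itself. If all answers agree, the traitors have produced their estimates themselves, and the law of large numbers applies. One such audit per round is enough, because the block of largest empirical entropy bounds the cost of all the others.

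\subsection{Main Results}

Theorem~\ref{thm:main} is the characterization of \cite{KT}, with arbitrary traitor side information and a single code serving all admissible traitors. Our statement differs from the original in two respects.

First, the family of possible side information channels is replaced by its closure. This changes nothing for finite or closed families, and without it the formula is false.

Second, \cite[Sec.~V-G]{KT} sketches an argument that permuting the polling order makes eavesdropping harmless in all cases. We prove this when perfect information is among the possibilities the code must tolerate, whatever the traitors actually know. \emph{We do not prove it in the remaining case.} Theorem~\ref{thm:seq} shows that the sketch cannot be completed there, and we do not know whether the claim is true. The fixed-rate results of \cite{KT} are not treated.

Section~\ref{sec:example} gives an example. Section~\ref{sec:model} states the model and Theorem~\ref{thm:main}, Section~\ref{sec:properties} comments on the statement, and Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:seq} proves the negative result on eavesdropping, and Section~\ref{sec:conclusion} concludes.

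\section{Three Sensor Example}\label{sec:example}

\subsection{Potential Traitor Techniques}\label{sub:techniques}

Let $A,B,D$ be independent fair bits, and let
\[X_1=A,\qquad X_2=A+B\in\{0,1,2\},\qquad X_3=(B,D).\]
The decoder knows that one of two situations holds. Either sensor 3 is the traitor and its only information is $W=X_1$, or sensor 2 is the traitor and its only information is $W=X_2$.

Suppose the traitor passes $W$ through a channel and reports the output. No distribution $q$ of the three reports can arise in both situations. Indeed, the first situation forces $q(x_1x_2)=p(x_1x_2)$, where $p$ is the source distribution. To match this marginal in the second, sensor 2 must report $1$ whenever $W=1$, since both values of $A$ are then possible. This uses up the probability of reporting $1$, so it must also be truthful when $W$ is $0$ or $2$. Hence $q=p$. But in the first situation the second and third reports are independent given $X_1$, which is false under $p$.

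The decoder should thus be able to identify a treacherous sensor 3 and then ignore it, for a sum rate of $H(X_1X_2)=2$ bits.

\subsection{Variable-Rate Coding Scheme}

To do so, it decodes the sensors in turn and tests the joint type of its estimates against each situation. The danger is that its estimate for sensor 3, found with the help of $X_2$, depends on $X_2$ given $X_1$. The test could then reject the true situation. If sensor 3 can repeat the estimate uncoded, however, that sequence was computed from $X_1$ and a few bits of feedback, so the test is safe. If it cannot, it is the traitor.

\section{Variable-Rate Model and Result}\label{sec:model}

\subsection{Notation}

All alphabets are finite and logarithms are binary. Let $\cM=\{1,\ldots,m\}$. The sources $X_\cM$ have distribution $p$ on $\cX=\cX_1\times\cdots\times\cX_m$, and $X_\cS=(X_i)_{i\in\cS}$. Entropy under a distribution $q$ is written $H_q$. For sequences $x,y$ of equal length, $H(x|y)$ is the conditional entropy of their joint type. Distances between distributions are in the $\ell_1$ norm.

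\subsection{Communication Protocol}

The honest set $\cH$ belongs to a known collection $\sH$ of subsets of $\cM$. The traitors $\cT=\cM\setminus\cH$ observe the output $W\in\cW$ of a channel $r(w|x_\cM)$, which belongs to a known nonempty family $\cR(\cH)$. The pair $(X_\cM,W)$ is i.i.d.\ over $N$ time slots. The decoder knows neither $\cH$ nor $r$.

Each sensor has $K$ encoding functions. Function $j$ of sensor $i$ takes $2^{NR_{i,j}}$ values. In a transaction, the decoder names a pair $(i,j)$ and sensor $i$ replies. An honest sensor applies the named function to $X_i^N$, its private randomness, and the requests it has received. The decoder's requests, its decision to stop, and its estimates $\hat X_\cM^N$ are functions of the messages received so far. The number of transactions is bounded, and the \emph{sum rate} is the total of $R_{i,j}$ over all of them.

The traitors may base their replies on $W^N$, their own randomness, and all requests made so far to any sensor. They \emph{eavesdrop} if they also see some or all earlier messages of honest sensors. They have no direct access to the private randomness of an honest sensor.

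\subsection{Problem Statement and Main Result}

Following \cite{KT}, a function $R(\cH,r)$ is \emph{$\alpha$-achievable} if there is a code with $\log K\le\alpha NR_{i,j}$ for all $i,j$ such that, for every $\cH\in\sH$, every $r\in\cR(\cH)$, and every traitor strategy,
\[\Pr(\hat X_\cH^N\ne X_\cH^N)\le\alpha,\qquad
\Pr(\text{sum rate}>R(\cH,r))\le\alpha.\]
It is \emph{achievable} if, for every $\alpha>0$, it is a pointwise limit of $\alpha$-achievable functions.

Let $\cQ_{\cS,r}$ be the set of distributions of $(X_\cS,Z)$ on $\cX$, where $(X_\cM,W)\sim p\,r$ and $Z\in\cX_{\cM\setminus\cS}$ is the output of an arbitrary channel $\bar q(z|w)$ applied to $W$. Put
\[\cQ_\cS=\bigcup_{r'\in\overline{\cR(\cS)}}\cQ_{\cS,r'},\]
where the bar denotes closure. Both $\cQ_{\cS,r}$ and $\cQ_\cS$ are compact, being continuous images of compact sets. For $\sV\subseteq\sH$, let $\cU(\sV)=\bigcup_{\cS\in\sV}\cS$ and $\cQ(\sV)=\bigcap_{\cS\in\sV}\cQ_\cS$.

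\begin{theorem}\label{thm:main}
Suppose that either
\begin{enumerate}
\item[(a)] the traitors do not eavesdrop, or
\item[(b)] they may eavesdrop, and each $\cR(\cS)$ contains a channel under which $W$ determines $X_\cS$.
\end{enumerate}
Then $R$ is achievable if and only if, for all $(\cH,r)$,
\begin{equation}\label{eq:main}
R(\cH,r)\ge R^*(\cH,r)\triangleq
\sup_{\substack{\sV\subseteq\sH\\ q\in\cQ_{\cH,r}\cap\cQ(\sV)}}H_q(X_{\cU(\sV)}).
\end{equation}
The necessity of \eqref{eq:main} requires neither (a) nor (b).
\end{theorem}

\section{Properties of the Variable-Rate Region}\label{sec:properties}

The closure cannot be omitted. Let $X_1=X_2=A$ and $X_3=(A,D)$ for independent fair bits $A,D$, and let $\sH=\{\{1,2\},\{1,3\}\}$. Traitor 3 observes $A$. Traitor 2 observes $A$ through a binary symmetric channel with crossover probability anywhere in $(0,1/2)$. No such channel lets it reproduce $A$ exactly, so without the closure \eqref{eq:main} would give $1$ bit for $\cH=\{1,2\}$. With the closure, $q=p$ is allowed for $\sV=\sH$, and the converse below shows that $2$ bits are needed.

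Condition (b) concerns the families $\cR(\cS)$, and the actual channel $r$ may be arbitrarily noisy. One can always meet it by adding the channel $W=X_\cM$ to each family. The value of $R^*$ for the enlarged families is therefore achievable against eavesdroppers in every case.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Converse}\label{sub:converse}

For any code, at most $2^{NR}$ complete message sequences have sum rate at most $R$. Indeed, if every request is answered uniformly at random, each of them occurs with probability at least $2^{-NR}$.

Take a code showing that $R$ is $\alpha$-achievable, where $\delta\triangleq(|\sH|+1)\alpha\le1/2$. Fix $\cH,r,\sV$ and $q\in\cQ_{\cH,r}\cap\cQ(\sV)$. Run the code with all sensors following the protocol on inputs $Y_\cM^N$ drawn i.i.d.\ from $q$.

If $q\in\cQ_{\cS,r'}$, this run has the law of an attack with honest set $\cS$ and channel $r'$, in which the traitors apply a channel $\bar q$ to each symbol of $W^N$ and encode the result. Thus the sum rate exceeds $R(\cH,r)$ with probability at most $\alpha$, and $\Pr(\hat X_\cS^N\ne Y_\cS^N)\le\alpha$ for each $\cS\in\sV$. The latter bound extends from $r'\in\cR(\cS)$ to the closure because, for fixed $\bar q$, the error probability is a polynomial in $r'$.

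Outside an event of probability at most $\delta$, then, $Y^N_{\cU(\sV)}$ takes at most $2^{NR(\cH,r)}$ values. Conditioning on the indicator of that event gives
\[H_q(X_{\cU(\sV)})\le R(\cH,r)+h(\delta)+\delta\log|\cX|,\]
where $h$ is the binary entropy function. This inequality survives pointwise limits, and $\alpha\to0$ gives \eqref{eq:main}.

\subsection{Achievability Preliminaries}

Fix an integer $k\ge1$. A \emph{block} consists of $n=kd$ time slots, where $d\to\infty$ with $k$ fixed. Call a distribution \emph{close} to a set if it is within distance $1/k$ of that set.

Let $\lambda=\lceil\log|\cX|\rceil+1$, and embed each $\cX_i^n$ in the field $\F$ of order $2^{\lambda n}$. Using a basis over $\F_2$, write each element of $\F$ as $\lambda k$ \emph{packets} of $d$ bits.

Suppose sensor $i$ holds a block $x$ and has announced a multiplier $a\in\F$, and the decoder holds a tuple $y$ of blocks for other sensors. In a \emph{transfer}, the decoder requests the packets of $ax$ one by one. After packet $j$, it looks in
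\[L_j(y)=\{x'\in\cX_i^n: H(x'|y)\le(j-1)/k\}\]
for an $x'$ such that $ax'$ begins with the packets received. As soon as there is one, it outputs the first such $x'$ and stops. If the packets run out, the transfer \emph{fails}.

\begin{lemma}\label{lem:hash}
(i) Whatever the sensor sends, a transfer with output $\hat x$ uses at most $n(H(\hat x|y)+2/k)$ bits.

(ii) If the sensor is honest and $a$ is uniform and independent of $(x,y)$, the output is $x$ except with probability at most $\lambda k(n+1)^{|\cX|}2^{-d}$.
\end{lemma}
\begin{IEEEproof}
(i) Suppose the transfer stops at packet $j$. If $j\ge2$, then $\hat x$ also matched the first $j-1$ packets, so $\hat x\notin L_{j-1}(y)$. In all cases $j\le kH(\hat x|y)+2$.

(ii) The transfer cannot fail, since $L_{\lambda k}(y)=\cX_i^n$. There are at most $(n+1)^{|\cX|}$ joint types, and at most $2^{nH(x'|y)}$ sequences have the same joint type with $y$ as a given $x'$ \cite[Ch.~2]{CK}. Hence $|L_j(y)|\le(n+1)^{|\cX|}2^{(j-1)d}$. For $x'\ne x$ the element $a(x'-x)$ is uniform, so $x'$ matches $j$ packets with probability $2^{-jd}$. Sum over $x'\in L_j(y)\setminus\{x\}$ and $j\le\lambda k$.
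\end{IEEEproof}

\begin{lemma}\label{lem:type}
Let $Z^n\in\cX_\cT^n$ be conditionally independent of $X_\cH^n$ given $W^n$. Then the type of $(X_\cH^n,Z^n)$ is close to $\cQ_{\cH,r}$ except with probability at most
\[\epsilon_n\triangleq k\big(\sqrt{|\cX|}+\sqrt{|\cW|}\big)/\sqrt n.\]
\end{lemma}
\begin{IEEEproof}
Consider $n$ independent symbols, not necessarily identically distributed, from an alphabet of size $M$. The variances of the entries of their type sum to at most $1/n$. By Cauchy-Schwarz, the expected distance of the type from its mean is at most $\sqrt{M/n}$.

Let $P$ be the law of $(X_\cH,W)$. Condition on $(W^n,Z^n)$, and factor its type as $s(w)\bar q(z|w)$. The symbols of $(X_\cH^n,Z^n)$ are now independent, and their type has mean
\[\sum_w s(w)P(x_\cH|w)\bar q(z|w).\]
Replacing $s$ by $P_W$ gives a member of $\cQ_{\cH,r}$ and moves this mean by at most $\|s-P_W\|_1$. Applying the first paragraph to both types, the expected distance from $\cQ_{\cH,r}$ is at most $\sqrt{|\cX|/n}+\sqrt{|\cW|/n}$. Markov's inequality completes the proof.
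\end{IEEEproof}

\subsection{Coding Scheme Procedure}

There are $k$ rounds, each covering $k$ new blocks, so $N=k^2n$. The decoder keeps a list $\sV$, initially $\sH$. In each round it polls only the sensors in $\cU(\sV)$, and uses a fixed constant sequence as the estimate for every other sensor. All ties are broken in a fixed order.

\emph{1) Transfers:} The sensors in $\cU(\sV)$ take turns. In its turn, a sensor announces a fresh uniform $a\in\F$ and transfers each of its $k$ blocks with this multiplier. For each block, $y$ consists of the estimates of that block from the earlier turns. If a transfer fails, the sensor is \emph{exposed} and the estimate is the constant sequence.

\emph{2) Audit:} The decoder selects the block whose $m$ estimates have the joint type $t$ of largest entropy. Each sensor in $\cU(\sV)$ sends that block uncoded, as an element of $\F$. A reply outside $\cX_i^n$ is read as the constant sequence. A sensor whose reply differs from its estimate is \emph{exposed}.

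\emph{3) Round Conclusion:} If any sensor was exposed, the decoder deletes from $\sV$ all sets containing an exposed sensor. Otherwise it deletes every $\cS$ for which $t$ is not close to $\cQ_\cS$. The round is \emph{quiet} if nothing is deleted. No sensor is exposed in a quiet round.

The number $K$ of encoding functions and the maximum number of transactions do not depend on $d$. The number of possible request sequences is therefore bounded by a constant $C$ independent of $d$. Every message has at least $d$ bits, so the condition on $\log K$ holds for large $d$.\footnote{If a fixed number of transactions is desired, pad the session with dummy messages of $\lceil\sqrt d\,\rceil$ bits. Their total rate vanishes as $d$ grows.}

\subsection{Error Probability}\label{sub:error}

Assume (a), and fix $\cH$, $r$, and a traitor strategy. We define two bad events.

Let $\cE_1$ be the event that some transfer from an honest sensor does not output its true block. The side information for all $k$ transfers of a turn is fixed before the multiplier is drawn. So Lemma~\ref{lem:hash}(ii) gives
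\[\Pr(\cE_1)\le m\lambda k^3(n+1)^{|\cX|}2^{-d}.\]

In a given round, let $X_\cH^n$ be the true honest data in the audited block. Let $Z^n$ be the traitors' audit replies, with the constant sequence for those not polled. Let $\cE_2$ be the event that, in some round, the type of $(X_\cH^n,Z^n)$ is not close to $\cQ_{\cH,r}$.

To bound its probability, fix a round and a possible request sequence $\sigma$. These determine the audited block. Feeding $\sigma$ to the traitors' strategy produces replies $Z_\sigma^n$ that depend only on $W^N$ and the traitors' randomness, so Lemma~\ref{lem:type} applies to $Z_\sigma^n$. The actual replies equal $Z_\sigma^n$ whenever the actual requests are $\sigma$. A union bound over rounds and over $\sigma$ gives
\[\Pr(\cE_2)\le kC\epsilon_n.\]
Both bounds tend to zero as $d\to\infty$, uniformly in $\cH$, $r$, and the strategy.

Suppose neither event occurs, and $\cH\in\sV$ at the start of a round. Then every honest sensor is polled, is decoded correctly, and is not exposed. If a traitor is exposed, $\cH$ survives the round. If nobody is exposed, $t$ is the type of $(X_\cH^n,Z^n)$. In that case
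\begin{equation}\label{eq:close}
t\text{ is close to }\cQ_{\cH,r},
\end{equation}
and $\cH$ survives because $\cQ_{\cH,r}\subseteq\cQ_\cH$. By induction, $\cH$ is never deleted, all honest estimates are correct, and \eqref{eq:close} holds in every quiet round.

\subsection{Code Rate}

Let $R_k(\cH,r)$ be the maximum of $H_q(X_{\cU(\sV)})$ over all $\sV\subseteq\sH$ and all $q$ that are close to $\cQ_{\cH,r}$ and to $\cQ_\cS$ for each $\cS\in\sV$. It is nonincreasing in $k$ and at least $R^*(\cH,r)$. Along a subsequence, the maximizing $\sV$ is constant and the maximizing $q$ converges. The limit lies in $\cQ_{\cH,r}\cap\cQ(\sV)$, since these sets are closed. By continuity of entropy, $R_k(\cH,r)\to R^*(\cH,r)$.

Suppose again that neither bad event occurs. In a quiet round, $t$ is close to $\cQ_\cS$ for all $\cS\in\sV$ and satisfies \eqref{eq:close}. As the estimates outside $\cU(\sV)$ are constant,
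\begin{equation}\label{eq:cheap}
H_t(X_\cM)=H_t(X_{\cU(\sV)})\le R_k(\cH,r).
\end{equation}
No block of the round has larger empirical entropy than the audited one. By Lemma~\ref{lem:hash}(i) and the chain rule, the packets for each block total at most $n(R_k(\cH,r)+2m/k)$ bits.

At most $|\sH|$ rounds are not quiet, and each uses at most $m\lambda kn$ bits of packets. Multipliers and audits take at most $2m\lambda n$ bits per round. Dividing by $N=k^2n$, the sum rate is at most
\begin{equation}\label{eq:rate}
R_k(\cH,r)+\frac{m(2+2\lambda+\lambda|\sH|)}{k}.
\end{equation}
Taking $d$ large shows that \eqref{eq:rate} is $\alpha$-achievable for every $\alpha>0$. It converges to $R^*(\cH,r)$ as $k\to\infty$. Hence $R^*$, and with it every larger function, is achievable under (a).

\subsection{Eavesdropping Traitors}

Now assume (b). Then $\cQ_\cS$ is the set of all $q$ with $q(x_\cS)=p(x_\cS)$. We use the same code and specify the order of the turns. Each round has a \emph{leader} $\cS\in\sV$, and the sensors outside $\cS$ go first. The leader is a member of $\sV$ of least \emph{score}. The score of a set is the largest $H_t(X_\cM)$ among the quiet rounds it has led, or zero if there are none. If $\sV$ becomes empty, polling stops.

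The bound on $\Pr(\cE_1)$ did not use (a). We replace $\cE_2$ by two events. Let $\cE_3$ be the event that in some block the type of $X_\cH^n$ is farther than $1/k$ from $p(x_\cH)$. Its probability vanishes by the law of large numbers. Let $\cE_4$ be the event that, in some block of a round led by $\cH$, the type of $(X_\cH^n,\hat X_\cT^n)$ is not close to $\cQ_{\cH,r}$.

For a fixed block, set $Z^n=\hat X_\cT^n$ if $\cH$ leads its round, and let $Z^n$ be constant otherwise. Then $Z^n$ is determined before any honest sensor speaks in that round. It depends only on $W^N$, the sources of earlier rounds, and private randomness. Lemma~\ref{lem:type} gives $\Pr(\cE_4)\le k^2\epsilon_n$.

Suppose none of $\cE_1,\cE_3,\cE_4$ occurs. Replacing the $\cH$-marginal of $t$ by $p(x_\cH)$, with the conditional distribution unchanged, gives a member of $\cQ_\cH$. While $\cH\in\sV$, this moves $t$ by at most $1/k$. So, as before, $\cH$ is never deleted and all honest estimates are correct.

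Quiet rounds led by $\cH$ satisfy \eqref{eq:close} and hence \eqref{eq:cheap}. The score of $\cH$ therefore never exceeds $R_k(\cH,r)$, and a set that leads a quiet round violating \eqref{eq:cheap} never leads again. There are thus at most $|\sH|$ such rounds. They add at most $m\lambda|\sH|/k$ to \eqref{eq:rate}, which does not affect the limit. This proves Theorem~\ref{thm:main}.

\section{Sequential Coding}\label{sec:seq}

Polling the true traitors first keeps them from exploiting what they hear. It does not let the decoder test a rival set $\cS$ against $\cQ_\cS$, because the traitors under that hypothesis may have spoken late. Condition (b) removes this problem. We now show that in general no choice of order does.

Call a code \emph{sequential} if it has the following form. The time slots are divided into fixed segments, one per round, and honest messages in a round use no source values outside its segment. At the start of each round the decoder orders the sensors by any rule. It commits to its estimate of each sensor's segment before polling any later sensor in that round. Sensors may be skipped. The codes of \cite{KT}, including those of its Section V-G, are sequential, and so is ours.

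\begin{theorem}\label{thm:seq}
In the example of Section~\ref{sec:example}, let $\cH=\{1,2\}$. Then $R^*(\cH,r)=2$. If the traitors hear all messages and $R$ is $\alpha$-achievable by a sequential code, with $\alpha<1/3$, then
\[R(\cH,r)\ge3+\log(1-3\alpha).\]
\end{theorem}
\begin{IEEEproof}
Section~\ref{sub:techniques} shows that $\cQ_{\cH,r}$ and $\cQ_{\{1,3\}}$ are disjoint, so $R^*(\cH,r)=H(X_1X_2)=2$.

Define a reference run in which all sensors follow the protocol. Draw independent fair bits $A,B,B',D$ for each time slot, and give the three sensors the inputs
\begin{align*}
&(A,\ A+B,\ (B,D))&&\text{in rounds where 2 precedes 3,}\\
&(A,\ A+B',\ (B,D))&&\text{in rounds where 3 precedes 2.}
\end{align*}
The order of a round is fixed before its bits are used. Hence the inputs of sensors 1 and 2 are i.i.d.\ with law $p(x_1x_2)$ and independent of the sensors' private randomness. The same holds for sensors 1 and 3 with $p(x_1x_3)$.

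Either traitor can imitate this run, since it can compute the decoder's estimates from the messages. When it follows sensor 2, traitor 3 sets $B=\hat X_2-W$ and draws $D$. When it precedes sensor 2, it draws both bits. Traitor 2 uses $W$ as its input when it precedes sensor 3. When it follows, it computes $A=W-\hat B$ from the estimate for sensor 3 and adds a fresh bit.

Each attack can thus be coupled to coincide with the reference run whenever its honest estimates are all correct. By the first attack, with probability at least $1-2\alpha$ the reference run decodes inputs 1 and 2 at sum rate at most $R(\cH,r)$. By the second, it decodes input 3 with probability at least $1-\alpha$.

Given the past, the inputs in each slot are uniform on $8$ or $16$ values, so each full input sequence has probability at most $8^{-N}$. The count in Section~\ref{sub:converse} now gives $1-3\alpha\le2^{NR(\cH,r)}8^{-N}$. The claim follows because $N\ge1$.
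\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

We proved the variable-rate characterization of Kosut and Tong from a collision bound for a linear hash and a variance bound for types. Auditing one block per round removes the need to analyze what a traitor can do with a bin.

One case remains: eavesdropping traitors facing a decoder that relies on limits to their side information. The converse still holds there. By Theorem~\ref{thm:seq}, a code that meets it in general cannot be sequential. It might, for example, interleave the sensors' packets before decoding any of them. It would be interesting to know whether such a code exists.

\end{document}
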